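\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\def\<{\langle}\def\>{\rangle}

\title[The Glassey conjecture for random data]{Almost sure global existence above the Glassey exponent without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
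We consider $\Box u=F(\partial u)$ on $\R^n$, $n\geq3$, where $F$ is rotation invariant, locally Lipschitz and of order $p$ at the origin, for example $|\partial_tu|^p$ or $|\nabla u|^p$. For every $p>1+2/(n-1)$ we prove the existence part of the Glassey conjecture for almost every datum, with respect to explicit Gaussian measures of full support in the energy space. All small multiples of the datum give global $C^1$ solutions, which decay at almost the free rate and scatter. The range of $p$ is sharp for this conclusion. The proof combines Gaussian concentration, the symmetries of the equation, and a smoothing of $F$ by the high frequencies of the data.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq3$ and $p>1$. We study real solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\Box u=\partial_t^2u-\Delta u=F(\partial u),&&(t,x)\in(0,\infty)\times\R^n,\\
&u(0,x)=\ep u_0(x),\quad \partial_tu(0,x)=\ep u_1(x),&&x\in\R^n,
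\end{aligned}\right.
\end{equation}
where $\partial u=(\partial_tu,\nabla u)$. Throughout, $F$ is locally Lipschitz, depends on $q=(q_0,q')$ only through $q_0$ and $|q'|$, and satisfies
\begin{equation}\label{F}
F(0)=0,\qquad |F(q)-F(\tilde q)|\leq C(|q|+|\tilde q|)^{p-1}|q-\tilde q|\quad\text{for }|q|,|\tilde q|\leq1.
\end{equation}
Our aim is to show that, for typical data without any symmetry, small solutions are global whenever
\[
p>p_c(n)=1+\frac{2}{n-1}.
\]

We begin with what is known. For $F=c_1|\partial_tu|^p+c_2|\nabla u|^p$, the Glassey conjecture asserts that $p_c(n)$ separates small data blow-up from global existence. Blow-up for $p\leq p_c(n)$ in all dimensions is due to Zhou \cite{Zhou} for $|\partial_tu|^p$, and was completed by Shao--Takamura--Wang \cite{STW} for $|\nabla u|^p$. Global existence for $p>p_c(n)$ was proved by Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz} when $n=2,3$. For $n\geq4$, Hidano--Wang--Yokoyama \cite{HWY} proved it for radial data and $p<1+2/(n-2)$. Wang \cite{Wang} treated exterior domains.

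Integral criteria at the critical power were found by Chen--Palmieri \cite{CP} and by Shao \cite{Shao}, whose paper is our starting point. Shao allows general data if $F$ has more than $n/2$ continuous derivatives, and radial data otherwise. This division reflects the main obstruction in the subject. For $n\geq4$ the powers near $p_c(n)$ are less than $2$, so $F$ is not even $C^2$. According to the recent account of Dai--Liu--Wang \cite{DLW}, existence near the critical power in these dimensions is known essentially only under radial symmetry.

The difficulty lies entirely in the pointwise bound. If $|\partial u|\lesssim\ep\<t\>^{-(n-1)/2}$, then $\|F'(\partial u)\|_\infty$ is integrable in time for $p>p_c(n)$, and the energy estimate closes. But singularities created where $F$ is not smooth might focus at a later time. Suppose now that $\partial u$ contains a Gaussian component of frequency $N$ and amplitude $N^{-\alpha}$. On scales larger than $1/N$, the equation should see only the convolution of $F$ with a Gaussian of width $N^{-\alpha}$. Each derivative of this smooth function costs $N^\alpha$, which is little if $\alpha$ is small. This suggests the following data.

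\begin{definition}[Gaussian data]\label{data}
Let $0<\alpha<1$ and $s=n/2+\alpha$. Let the real and imaginary parts of $\zeta$ be independent white noises on $\R^n$. Define $(u_0,u_1)\in\dot H^1\times L^2$ by
\[
|D|u_0+iu_1=a:=\<D\>^{-s}\big(\<x\>^{-s}\zeta\big).
\]
\end{definition}

The law of $(u_0,u_1)$ has full support in $\dot H^1\times L^2$. Almost surely, $(\nabla u_0,u_1)$ is locally H\"older continuous of every order less than $\alpha$.

\begin{theorem}\label{main}
Let $n\geq3$, $p>p_c(n)$ and $\gamma>0$. There is $\alpha_0=\alpha_0(n,p,\gamma)>0$ such that the following holds for $0<\alpha\leq\alpha_0$ and every $F$ as above. For almost every $(u_0,u_1)$ there are $\ep_0,C>0$ such that, for all $0<\ep\leq\ep_0$, the problem \eqref{eq} has a unique solution $u\in C^1([0,\infty)\times\R^n)$. It satisfies $\partial u\in C([0,\infty);L^2)$ and
\begin{equation}\label{decay}
|\partial u(t,x)|\leq C\ep\<t+|x|\>^{-\frac{n-1}2+\gamma}\<t-|x|\>^{-\frac12},
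\end{equation}
and there is a nonzero free wave $u_+$ with $\|\partial u(t)-\partial u_+(t)\|_{2}\to0$ as $t\to\infty$. Moreover, $\mathbb P(\ep_0<\ep)=O(\ep^A)$ for every $A$.
\end{theorem}

In particular, an arbitrarily weak noise suffices for any smooth datum.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $\phi_0,\phi_1\in C_c^\infty(\R^n)$ and $\eta>0$. Almost surely, all small multiples of $(\phi_0,\phi_1)+\eta(u_0,u_1)$ give global $C^1$ solutions which satisfy \eqref{decay} and scatter. Hence the data with this property are dense in $\dot H^1\times L^2$.
\end{corollary}

A classical argument, going back to Glassey \cite{Gl}, shows that the conclusion of Theorem \ref{main} fails for every datum when $p\leq p_c(n)$.

\begin{proposition}[Sharpness of the exponent]\label{sharp}
Let $n\geq3$, $1<p\leq p_c(n)$ and $F(q)=c_1|q_0|^p+c_2|q'|^p$ with $c_1+c_2\neq0$. No solution with $\partial u\in C([0,\infty);L^2)$ scatters to a nonzero free wave.
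\end{proposition}

\begin{remark}
We do not prove the conjecture for every smooth datum: the roughness of the noise is essential to the argument. Obstacles and the borderline nonlinearities of \cite{CP,Shao} are not treated.
\end{remark}

Random data theory goes back to Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT}. The closest work is that of Bringmann \cite{Br}, who proved almost sure local existence for $\Box u=|\nabla u|^2$ in $H^{1.984}(\R^3)$; see also \cite{CCMNS}. From \cite{Br} we take the ideas of adding the noise one scale at a time and of propagating its high frequencies with a low frequency potential. Non-algebraic powers in Schr\"odinger equations with random data are studied in \cite{OOP,Luo}. The smoothing of $F$ is akin to regularization by noise \cite{CG}, and our use of sensitivity estimates is modeled on stochastic homogenization \cite{GO}.

The proof runs as follows. We mollify $F$ at a rapidly decreasing sequence of scales, as in \cite{Mo}, and decompose the difference of consecutive solutions in frequency. Each piece is the sum of its conditional expectation, given the lower frequencies of the noise, and a fluctuation. Gaussian concentration bounds the fluctuation pointwise using only $L^2$ estimates for the linearized equation. The conditional expectation is smooth, because the action of a symmetry on the high frequencies of the noise can be undone without changing their law. The powers lost in this process are recovered from the fact that a mollification of $F$ has almost no effect on a solution that contains noise.

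Here are three examples covered by Theorem \ref{main}.
\begin{itemize}
\item Example 1: $F=c_1|\partial_tu|^p+c_2|\nabla u|^p$ or $F=|\partial u|^p$, with any $c_1,c_2\in\R$ and any $p>p_c(n)$.
\item Example 2: $F=|\nabla u|^2$ with $n\geq4$. The data then lie far below the scaling regularity $\dot H^{n/2}$.
\item Example 3: $F=|\partial_tu|\,|\partial u|^{p-1}$ with $p>p_c(n)$, which is not $C^1$.
\end{itemize}

\section{Preliminary}
\subsection{Notations}
\begin{itemize}
\item We write $z=(t,x)$, $r=|x|$, $D=-i\nabla$ and $\hat D=D/|D|$. The function $\chi\in C_c^\infty(\R^{1+n})$ is radial, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. We put $\hat\varphi=\chi$ and $\varphi_L=L^{n+1}\varphi(L\,\cdot)$.

\item Fix $\delta\in(0,\frac12)$ with $(p-1)(\frac{n-1}2-\delta)\geq1+3\delta$. We may assume $\gamma\leq\delta/(40n)$. Put $\nu=\lceil\alpha^{-2}\rceil$ and $k=(3n+5)\nu$, with $\alpha$ so small that $\nu\geq10n$.

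\item We regard $L^2(\R^n;\mathbb C)$ as a real Hilbert space. The map $\cR a=(\operatorname{Im}a,\nabla|D|^{-1}\operatorname{Re}a)$ is an isometry. If $\Box u=f$ and $(|D|u+i\partial_tu)(0)=a$, then $\partial u=\cS a+\cI f$, where
\[
\cS a=\cR e^{-it|D|}a,\qquad \cI f=\cR\int_0^te^{-i(t-\tau)|D|}if(\tau)\,d\tau .
\]

\item On $[0,\infty)\times\R^n$ we use $\|V\|_E=\|V\|_{L^\infty L^2}$ and the Hilbert norms
\[
\|V\|_\cL=\|\<t\>^{-\frac{1+\delta}2}V\|_2,\quad\|f\|_{\cL'}=\|\<t\>^{\frac{1+\delta}2}f\|_2,\quad
\|\cS a+\cI f\|_\cE^2=\|a\|_2^2+\|f\|_{\cL'}^2 .
\]
Thus $\|V\|_\cL\lesssim\|V\|_E\lesssim\|V\|_\cE$.

\item With $\ell=(-t,x)/\<z\>$, the scalar and matrix weights are
\begin{gather*}
w=\<z\>^{-\frac{n-1}2}\Big\<\frac{t^2-r^2}{\<z\>}\Big\>^{-\frac12}\sim\<t+r\>^{-\frac{n-1}2}\<t-r\>^{-\frac12},\qquad m=\<z\>^\gamma w,\\
\Sigma=w\,\ell\otimes\ell+\<z\>^{-\frac n2}I,\qquad\Sigma_\gamma=\<z\>^\gamma\Sigma,\qquad\|V\|_X=\|\Sigma_\gamma^{-1}V\|_\infty .
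\end{gather*}
Note that $|V|\leq2m\|V\|_X$ and $\<z\>^{-1-2\delta}m\in\cL'$.

\item We use the maps $h(t,x)=(\lambda t,\lambda Ox+b)$, with $O\in SO(n)$, whose coordinates $(\log\lambda,\log O,b)$ lie in a small cube $\cH$ centered at $0$. They act on data, gradients and sources by
\[
\pi(h)a=a\circ h,\qquad\pi(h)V=O^TV\circ h,\qquad\pi(h)f=\lambda f\circ h,
\]
where $O$ acts on the last $n$ components. This action commutes with $\cS$ and $\cI$. Its generators, denoted by $\Gamma$, are the spatial translations, the rotations and $S=t\partial_t+x\cdot\nabla$, up to terms of order zero.

\item Fix $\rho\in C_c^\infty(\cH)$, a product of functions of one coordinate, with integral $1$ and vanishing moments of orders $1,\dots,k$. For $M\geq1$ put $\cA_M=\int\rho(h)\pi(h/M)\,dh$. For a function $\mathbf V$ on $\cH$ with values in $\cE$, put
\[
K_M(\mathbf V)=\inf_{\mathbf U}\big(\|\mathbf V-\mathbf U\|_{L^2(\cH;\cE)}+M^{-k}\|\mathbf U\|_{H^k(\cH;\cE)}\big).
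\]

\item Implicit constants may depend on $n,p,F,\gamma,\alpha$, but not on $\ep$, on the parameter $\La_0$ below, or on any index or scale. An exponent written $C$ or $c$ depends only on $n$; one written $C_\alpha$ may also depend on $p,\gamma,\alpha$. For a random variable $Y$, we write $Y\prec A$ if $(\E|Y|^q)^{1/q}\lesssim_qA$ for every $q<\infty$.
\end{itemize}

\subsection{Estimates}
Let $J_h=\Sigma_\gamma(z)^{-1}O^T\Sigma_\gamma(hz)O$. Uniformly in $z$,
\begin{equation}\label{J}
(m(hz)/m(z))^{\pm1}\text{ and }J_h^{\pm1}\text{ are bounded, with all their $h$-derivatives.}
\end{equation}
For $m$ this is a direct computation. For $J_h$, note that $O^T\ell(hz)$ is a multiple of $\ell+(0,O^Tb)/(\lambda\<z\>)$, that $w|\Sigma^{-1}\ell|+w\<z\>^{-1}\|\Sigma^{-1}\|\lesssim1$, and that $\det J_h\sim1$.

The next lemma is a version of the inequalities of Klainerman--Sideris \cite{KS} with a frequency parameter.

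\begin{lemma}[Weighted Sobolev embedding]\label{sob}
Let $V=\cS a+\cI f$ and $M\geq1$. If $\|\Gamma^\beta V\|_E\leq AM^{|\beta|}$ and $|\Gamma^\beta f|\leq BM^{|\beta|}w/\<z\>$ for $|\beta|\leq n+1$, then
\[
|\Sigma^{-1}V|\lesssim M^{n/2}A+M^{-1/2}B .
\]
\end{lemma}
\begin{proof}
For $|z|\leq4$, use the Sobolev embedding on a ball of radius $1/M$. For $|z|\geq4$ we use $\partial_tV=\mathsf A(\nabla)V+(f,0)$, where $\mathsf A(\xi)V=(\xi\cdot V',\xi V_0)$.

Let $r\geq t/2$ and $\omega=x/r$. Then $|(r+t\mathsf A(\omega))\partial_rV|\lesssim|V|+|\Gamma V|+t|f|$. The matrix on the left has eigenvalues $r-t$, $r$, $r+t$, the first with eigenvector $(-1,\omega)$. Let $V_1$ be the component of $V$ along this vector, and put $V_2=V-V_1$, $d_1=\<r-t\>$, $d_2=r$. Since $\nabla$ is among the $\Gamma$, we get $d_i|\partial_rV_i|\lesssim|V|+|\Gamma V|+Bw$. Hence $|V_i(z)|$ is bounded by a constant times the mean of
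\[
|V|+M^{-1}|\Gamma V|+M^{-1}Bw
\]
over the radial segment $[r,r+d_i/(2M)]$. By the Sobolev embedding on $\mathbb S^{n-1}$ at scale $1/M$, the first two terms contribute $\lesssim(M/d_i)^{1/2}(M/r)^{(n-1)/2}A$. The third contributes $\lesssim M^{-1}Bw$ if $i=1$, and $\lesssim M^{-1/2}Br^{-n/2}$ if $i=2$. This suffices, since $(-1,\omega)=r^{-1}\<z\>\ell+r^{-1}(t-r,0)$ gives $|\Sigma^{-1}V|\lesssim w^{-1}|V_1|+r^{n/2}|V_2|$.

Let $r\leq t/2$, so that $w\sim t^{-n/2}$. At fixed time,
\[
\mathsf A(\nabla)V+t^{-1}x\cdot\nabla V=t^{-1}SV-(f,0),\qquad\operatorname{curl}V'=0 .
\]
The symbol of this system is uniformly injective for $|x|\leq3t/4$. Take concentric balls $\mathcal B'\Subset\mathcal B$ of radius comparable to $t/M$ in that region, with normalized measures. Interior elliptic estimates give
\[
\|V\|_{L^{q'}(\mathcal B')}\lesssim\|V\|_{L^q(\mathcal B)}+M^{-1}\|SV\|_{L^q(\mathcal B)}+tM^{-1}\|f\|_{L^\infty(\mathcal B)}
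\]
for $2\leq q<\infty$ and $1/q-1/q'<1/n$. The same holds for $S^lV$, with source $(S+1)^lf$. At most $n$ iterations lead from $q=2$ to $q'=\infty$ and give $|V|\lesssim t^{-n/2}(M^{n/2}A+M^{-1}B)$.
\end{proof}

By integration by parts on the group, $\Gamma^\beta\cA_M$ is the integral of $\pi(h)$ against a measure of total variation $O(M^{|\beta|})$. Therefore
\begin{equation}\label{bern}
|\Sigma^{-1}\cA_MV|\lesssim M^{n/2}\|V\|_E+M^{-1/2}\qquad\text{if }V=\cS a+\cI f,\ |f|\lesssim w/\<z\>.
\end{equation}

\begin{lemma}\label{Kf}
Let $V\in\cE$, $1\leq M\leq M'$ and $K=K_M(h\mapsto\pi(h)V)$. For $|\beta|\leq k$,
\[
\|(1-\cA_M)V\|_\cE\lesssim K,\qquad\|\Gamma^\beta(\cA_{M'}-\cA_M)V\|_\cE\lesssim (M')^{|\beta|}K .
\]
\end{lemma}
\begin{proof}
Take a near minimizer $\mathbf U$ and put $U=\int\rho(h)\pi(h)^{-1}\mathbf U(h)\,dh$. Then $\|V-U\|_\cE\lesssim K$, so both bounds hold for $V-U$. Integration by parts gives $\|\Gamma^\beta U\|_\cE\lesssim M^kK$ for $|\beta|\leq k$. Expand $h\mapsto\Gamma^\beta\pi(h)U$ to order $k-|\beta|$ and use the moments of $\rho$. This gives $\|\Gamma^\beta(1-\cA_{M''})U\|_\cE\lesssim M^{|\beta|}K$ for all $M''\geq M$.
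\end{proof}

A \emph{potential} is a function $g\in L^2(\R^{1+n};\R^{1+n})$ with $|g|\lesssim\<t\>^{-1-\delta}$. Functions given for $t\geq0$ are extended by zero. Let $U_g(t,\tau)$ be the propagator of
\[
\partial_ta=-i|D|a+ig\cdot\cR a,
\]
that is, of $\Box u=g\cdot\partial u$. It is uniformly bounded on $L^2$. A \emph{packet of frequency $M$} is a function $\phi_x=M^{-n/2}\mathsf b(D/M)\delta_x$, with $\mathsf b$ in a fixed bounded subset of $C_c^\infty(\R^n\setminus0)$. The next two lemmas are proved in Section \ref{app}. The subscript $HS$ denotes the Hilbert--Schmidt norm.

\begin{lemma}[Averaging]\label{avg}
Let $g_1,g_2$ be potentials and $1\leq L\leq M$. Let $Q$ map a Hilbert space into $L^2$, with $\|(1+|D|/M)^sQ\|\lesssim M^{-n/2}$. For $0\leq\tau\leq t$, the operator $U=U_{g_1}(t,\tau)-U_{g_2}(t,\tau)$ satisfies
\[
\|UQ\|_{HS}+\|U^*Q\|_{HS}\lesssim L^{-1/2}(\|g_1\|_2+\|g_2\|_2)+\|\varphi_L*(g_1-g_2)\|_{L^1L^2}.
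\]
\end{lemma}

\begin{lemma}[Geometric optics]\label{wkb}
Let $L\geq1$, $0\leq t\leq L$, and let $g$ be a potential with $|\partial^\beta g|\lesssim_\beta L^{|\beta|}$ for all $\beta$. For every packet $\phi_x$ of frequency $M$ there is a real function $A(\tau,y)\sim1$ such that
\[
\|U_g(t,\tau)^*\phi_x-A(\tau)e^{i(t-\tau)|D|}\phi_x\|_2\lesssim L^CM^{-c},\qquad0\leq\tau\leq t .
\]
\end{lemma}

\subsection{The noise}
Let $\sum_N\psi_N^2=1$ be a smooth radial dyadic partition, $N=1,2,4,\dots$. For dyadic $R,N$ put
\[
\chi_R=\<x\>^{-s}\psi_R(x),\qquad Q_{R,N}=\<D\>^{-s}\chi_R\psi_N(D),\qquad a_{R,N}=Q_{R,N}\zeta_{R,N},
\]
where the $\zeta_{R,N}$ are independent copies of $\zeta$. Comparing covariances, we may take $a=\sum a_{R,N}$. For $\mu\geq1$, let $\mathcal F_\mu$ be generated by the $\zeta_{R,N}$ with $RN\leq\mu$, and let $\E_\mu$ denote integration in the others.

Given $\mu$, let $\Theta_h$ replace $\zeta_{R,N}$ by $\lambda^{-n/2}\zeta_{R,N}\circ h^{-1}$ when $RN>\mu$, and leave it unchanged otherwise. This map preserves the measure. For a random datum or gradient $Y$, we therefore have
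\begin{equation}\label{inv}
\pi(h)\E_\mu Y=\E_\mu Y^h,\qquad\text{where }Y^h=\pi(h)(Y\circ\Theta_h).
\end{equation}

The Fourier kernel of $Q_{R,N}$ is a constant times $\<\xi\>^{-s}\hat\chi_R(\xi-\eta)\psi_N(\eta)$, and the functions $R^{s-n}\hat\chi_R(\cdot/R)$ are bounded in the Schwartz class. By Schur's test and direct integration,
\begin{equation}\label{Q}
\|\Gamma^\beta Q_{R,N}\|\lesssim(RN)^{|\beta|-s},\quad\|\<D\>^sQ_{R,N}\|\lesssim R^{-s},\quad\|\Gamma^\beta Q_{R,N}\|_{HS}\lesssim(RN)^{|\beta|-\alpha}.
\end{equation}
In particular, the row operator $(Q_{R,N})_{RN>\mu}$ has norm $O(\mu^{-(n+\alpha)/2})$. For $RN>\mu$,
\[
a_{R,N}^h=\lambda^{-n/2}\<D/\lambda\>^{-s}(\chi_R\circ h)\psi_N(D/\lambda)\zeta_{R,N},
\]
and every $h$-derivative of this operator has Hilbert--Schmidt norm $O((RN)^{-\alpha})$. For $RN\leq\mu$ we use \eqref{Q}. Summing,
\begin{equation}\label{D}
\mathcal D_\mu:=1+\sum\|a_{R,N}^h\|_{H^k(\cH;L^2)}\prec\mu^k,\qquad\sum\|a_{R,N}^h-a_{R,N}\|_2\prec\mu|h| .
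\end{equation}
The Sobolev embedding on $\cH$ also gives $\sum\|a_{R,N}\|_2\lesssim\mathcal D_\mu$.

We use the Gaussian Poincar\'e inequality of Maurey and Pisier \cite{Pi}. Let $Y$ take values in a Hilbert space and be Lipschitz in the $a_{R,N}$ with $RN>\mu$, of which it involves finitely many. Let $\nabla_\mu Y$ be its derivative in the corresponding $\zeta_{R,N}$, along $\bigoplus L^2$. Then
\begin{equation}\label{poin}
\E\|(1-\E_\mu)Y\|^q\leq C_q\,\E\|\nabla_\mu Y\|_{HS}^q,\qquad2\leq q<\infty .
\end{equation}
If $Y$ is a real function on $L^2\times L^2$ with $|Y(\mathbf a)-Y(\mathbf a')|\leq A\|\mathbf a-\mathbf a'\|+B$, then $Y$ is within $B$ of the $A$-Lipschitz function $\inf_{\mathbf a'}(Y(\mathbf a')+A\|\cdot-\mathbf a'\|)$. So, when $\mathbf a$ is a pair of finite partial sums of $\sum a_{R,N}$,
\begin{equation}\label{conc}
(1-\E_\mu)Y(\mathbf a)\prec A\mu^{-n/2}+B .
\end{equation}

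\subsection{Approximate solutions}
Let $\La_0$ be large, and put
\[
\La_j=\La_0^{2^j},\qquad T_j=\La_j^{10n/\delta},\qquad N_j=\La_j^\nu,\qquad\kappa=\La_0^{-10n}.
\]
Let $\ep_1$ be a fixed negative power of $\La_0$ with $8\La_0\ep_1\leq1$ and $\ep_1^{p-1}\La_0^p\leq\kappa$. For $0<\ep\leq\ep_1$ define
\begin{gather*}
F_\infty(z,q)=\chi\Big(\frac q{4\La_0m}\Big)\frac{F(\ep q)}\ep,\qquad
F^{(j)}(z,q)=\int F_\infty(z,q-\La_j^{-1}\Sigma_\gamma y)\varphi(y)\,dy,\\
F_0=0,\qquad F_j=\chi(z/T_j)F^{(j)}\quad(j\geq1).
\end{gather*}
By \eqref{F} and the choice of $\delta$, each of these functions $H$ satisfies, for all $q$,
\begin{equation}\label{size}
|H|\lesssim\kappa\<z\>^{-1-3\delta}m\leq w/\<z\>,\qquad|\partial_qH|\lesssim\kappa\<z\>^{-1-3\delta}.
\end{equation}
We often omit the argument $z$. By contraction in $E$, there is a unique solution of
\[
v_j=\cS a_j+\cI F_j(v_j),\qquad a_j=\sum_{RN\leq N_j}a_{R,N}.
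\]
The solution map is defined on all of $L^2$ and is uniformly Lipschitz into $E$. Its Gateaux derivative is $\cR U_g(t,0)$ with $g=\partial_qF_j(v_j)$. Put $W_0=v_0$ and $W_j=v_j-v_{j-1}$. Then $\|W_j\|_\cE\lesssim1+\sum\|a_{R,N}\|_2$.

\section{Proof of Theorem \ref{main}}
Let $r_0=\La_0$ and $r_j=\La_j^{-1}$ for $j\geq1$. We shall prove that, with high probability, $\|W_j\|_X\leq r_j$ for all $j$. The first ingredient, proved in Section \ref{fl}, requires no a priori pointwise bound.

\begin{proposition}\label{fluct}
If $\alpha$ is small in terms of $n,p,\gamma$, then $\|W_0\|_X\prec\La_0^{1/2}$, and for $j\geq1$,
\begin{align}
\sup_{\ep\leq\ep_1}\|\cA_MW_j\|_X&\prec\La_j^{-2}&&\text{if }\La_j^5\leq M\leq\La_j^6,\label{f1}\\
\sup_{\ep\leq\ep_1}\|(1-\E_\mu)\cA_MW_j\|_X&\prec\La_j^{-2}&&\text{if }\La_j\leq\mu\leq N_j,\ \La_j^5\leq M\leq\La_j^7\mu.\label{f2}
\end{align}
\end{proposition}

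The second ingredient is a Moser estimate in which a failure of the pointwise bound enters only linearly. We measure that failure by
\[
d_j=\inf\{\|W_j-V\|_\cL:\|V\|_X\leq r_j\}.
\]

\begin{proposition}\label{moser}
Let $\mu,M\geq1$ and $e_i=\|d_i\circ\Theta_h\|_{L^2(\cH)}$. For $j\geq1$,
\[
K_M(h\mapsto W_j^h)\lesssim\kappa e_j+\La_j^{4k}\Big(M^{-k}\mathcal D_\mu+\sum_{i<j}e_i\Big).
\]
\end{proposition}
\begin{proof}
We have $v_j^h=\cS a_j^h+\cI F_j^h(v_j^h)$, where $F_j^h(z,q)=\lambda F_j(hz,Oq)$. Since $F$ is rotation invariant,
\[
F_j^h(z,q)=\lambda\chi(hz/T_j)\int F_\infty\big(hz,q-\La_j^{-1}\Sigma_\gamma(z)y\big)\frac{\varphi(J_h^{-1}y)}{\det J_h}\,dy .
\]
Fix $z$, and use orthonormal coordinates in which $\La_j^{-1}\Sigma_\gamma(z)=\operatorname{diag}(\sigma_0,\dots,\sigma_n)$. Given indices $i_1,\dots,i_l$ with $l\geq1$, let $\sigma=\min(\sigma_{i_1},\dots,\sigma_{i_l})$. Put one $q$-derivative of scale $\sigma$ on $F_\infty$ and the others on $\varphi$. By \eqref{J} and \eqref{size},
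\begin{equation}\label{der}
|\partial_h^\beta\partial_{q_{i_1}}\cdots\partial_{q_{i_l}}F_j^h|\lesssim\kappa\<z\>^{-1-3\delta}\frac{\sigma}{\sigma_{i_1}\cdots\sigma_{i_l}},\qquad|\partial_h^\beta F_j^h|\lesssim\kappa\<z\>^{-1-3\delta}m .
\end{equation}

Let $U=U'+U''$ be a function on $\cH$ whose components satisfy $|U_i'|\lesssim\La_j^2\sigma_i$ and $|U_i''|\lesssim\sigma_i$. Put $A=\|U''\|_{H^k}+\La_j^{2k}\|U'\|_{H^k}$. The Gagliardo--Nirenberg inequality on $\cH$ gives
\[
\|\partial_h^\beta U_i/\sigma_i\|_{L^{2k/|\beta|}}\lesssim(A/\sigma_i)^{|\beta|/k},\qquad1\leq|\beta|\leq k .
\]
By the chain rule, \eqref{der}, H\"older's inequality and the bound $\sigma(A/\sigma)^\vartheta\leq\sigma+A$ for $0\leq\vartheta\leq1$,
\begin{equation}\label{tame}
\|F_j^h(z,U)\|_{H^k(\cH)}\lesssim\kappa\<z\>^{-1-3\delta}(m+A).
\end{equation}

Let $k_i=K_M(h\mapsto v_i^h)$ and $k_{-1}=0$. By \eqref{J}, there are $V_i(h)$ with $\|V_i(h)\|_X\lesssim r_i$ and $\|W_i^h-V_i\|_{L^2(\cH;\cL)}\lesssim e_i$. Let $\mathsf S$ act in $h$ by extension from $\cH$ followed by convolution with $\rho$ at scale $1/M$. It is bounded on $L^2$ and $L^\infty$, maps $L^2$ to $H^k$ with norm $O(M^k)$, and realizes the infimum in $K_M$ up to a constant. Hence $\mathbf U_i=\mathsf SV_i$ satisfies $\|\mathbf U_i(h)\|_X\lesssim r_i$ and
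\[
\|W_i^h-\mathbf U_i\|_{L^2(\cH;\cL)}+M^{-k}\|\mathbf U_i\|_{H^k(\cH;\cL)}\lesssim k_i+k_{i-1}+e_i .
\]
Test $k_j$ with $\cS a_j^h+\cI F_j^h(\sum_{i\leq j}\mathbf U_i)$. Use \eqref{size} for the $L^2$ term. For the $H^k$ term use \eqref{tame} at each $z$, with $U''=\mathbf U_j$ and $U'=\sum_{i<j}\mathbf U_i$. We obtain
\[
k_j\lesssim M^{-k}\mathcal D_\mu+\kappa(k_j+e_j)+\kappa\La_j^{2k}\sum_{i<j}(k_i+e_i),\qquad k_0\lesssim M^{-k}\mathcal D_\mu .
\]
For large $\La_0$ we absorb $\kappa k_j$, and the coefficient of the sum is at most $\La_j^{2k}$. Iterating, and using $\prod_{i<i'\leq j}\La_{i'}=\La_j^2/\La_{i+1}$, we get the stated bound for $k_j+k_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: decomposition.} Let $\mu_l=\La_0^{(1+1/\nu)^l}$, $l\geq0$. For $j\geq1$, let $l_j$ be the first $l$ with $\mu_l\geq\La_j$. For $l\geq l_j$ put
\[
M_{j,l}=\La_j^4\mu_{l+1},\qquad\Delta_{j,l}=\cA_{M_{j,l+1}}-\cA_{M_{j,l}},\qquad B_{j,l}=\Delta_{j,l}\E_{\mu_l}W_j .
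\]
As $W_j$ is $\mathcal F_{N_j}$-measurable, $W_j=H_j+\sum_{l\geq l_j}B_{j,l}$ in $\cE$, where
\[
H_j=\cA_{M_{j,l_j}}W_j+\sum_{\La_j\leq\mu_l<N_j}(1-\E_{\mu_l})\Delta_{j,l}W_j .
\]
There are $O(1)$ terms here, and Proposition \ref{fluct} applies to each. Thus $\sup_\ep\|H_j\|_X\prec\La_j^{-2}$.

Let $D_l=(\E_{\mu_l}\mathcal D_{\mu_l}^4)^{1/4}$. Let $\mathcal X$ be the union over $j\geq1$ and $l\geq0$ of the events
\[
\{\|W_0\|_X>r_0\},\qquad\{\sup_\ep\|H_j\|_X>r_j/2\},\qquad\{D_l>\mu_l^{k+1}\}.
\]
They belong to $\mathcal F_{N_0}$, $\mathcal F_{N_j}$, $\mathcal F_{\mu_l}$, and have probabilities $O(N_0^{-A})$, $O(N_j^{-A})$, $O(\mu_l^{-A})$ for every $A$. So, for fixed $l$, those not in $\mathcal F_{\mu_l}$ have total probability $O(\mu_l^{-A})$. The others do not contribute to $\E_{\mu_l}1_{\mathcal X}$ outside $\mathcal X$. By Markov's inequality, the event
\[
\Omega_0=\mathcal X^c\cap\bigcap_l\{\E_{\mu_l}1_{\mathcal X}\leq\mu_l^{-100k}\}
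\]
has probability $1-O(\La_0^{-A})$ for every $A$.

\emph{Step 2: the conditional expectations.} Fix $\ep$, and put
\begin{gather*}
\beta_{j,l}=K_{M_{j,l}}(h\mapsto\pi(h)\E_{\mu_l}W_j),\qquad\theta_l=\mu_l^{-3n-3},\\
x_{j,l}=(\E_{\mu_l}d_j^2)^{1/2},\qquad y_{j,l}=\kappa x_{j,l}+\La_j^{4k}\sum_{i<j}x_{i,l}.
\end{gather*}
By \eqref{inv}, the convexity of $K_M$ and Proposition \ref{moser}, $\beta_{j,l}\lesssim y_{j,l}+\mu_{l+1}^{-k}D_l$. Since $\mu_{l+1}^{-k}\mu_l^{k+1}=\mu_l^{-3n-4}$,
\begin{equation}\label{beta}
\beta_{j,l}\leq Cy_{j,l}+\theta_l/2\qquad\text{if }D_l\leq\mu_l^{k+1}.
\end{equation}
Also $M_{j,l+1}\leq\mu_l^6$, so Lemmas \ref{sob} and \ref{Kf} give
\begin{equation}\label{block}
\|B_{j,l}\|_X\lesssim\La_j^{-2}\mu_l^{-1/2}\qquad\text{if }\beta_{j,l}\leq\theta_l .
\end{equation}
These bounds sum over $l$ to at most $r_j/2$.

Let $\mathcal G_l\in\mathcal F_{\mu_l}$ be the event that $\E_{\mu_l}1_{\mathcal X}\leq\mu_l^{-100k}$ and that $\beta_{j,l'}\leq\theta_{l'}$ whenever $l_j\leq l'<l$. We claim that, almost surely on $\mathcal G_l$, also $\beta_{j,l}\leq\theta_l$ for every $j$ with $l_j\leq l$.

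Let $l^*$ be the first index with $\mu_{l^*}\geq\mu_l^{10k}$. Then $l^*-l\lesssim1$ and $\mu_{l^*}\geq N_j$, so
\[
W_j=H_j+\sum_{l_j\leq l'<l^*}B_{j,l'}+(1-\cA_{M_{j,l^*}})\E_{\mu_{l^*}}W_j .
\]
On $\mathcal G_l\setminus\mathcal X$, the sum of $H_j$ and of those $B_{j,l'}$ with $\beta_{j,l'}\leq\theta_{l'}$ has $X$ norm at most $r_j$. Every other $B_{j,l'}$ has $l'\geq l$, and its $\cL$ norm is $\lesssim\beta_{j,l'}\lesssim y_{j,l'}$ by Lemma \ref{Kf} and \eqref{beta}. The last term has $\cL$ norm $\lesssim y_{j,l^*}+\theta_{l^*}$. Therefore
\[
d_j\lesssim\sum_{l'=l}^{l^*}y_{j,l'}+\mu_l^{-20k}\quad\text{and}\quad d_0=0\qquad\text{on }\mathcal G_l\setminus\mathcal X .
\]
On $\mathcal X$ we use $d_j\lesssim\mathcal D_{\mu_l}$. On $\mathcal G_l$ we have $D_l\leq\mu_l^{k+1}$, since otherwise $\E_{\mu_l}1_{\mathcal X}=1$. So $(\E_{\mu_l}d_j^21_{\mathcal X})^{1/2}\lesssim\mu_l^{k+1-25k}$ there. Now take conditional $L^2$ norms, using $\E_{\mu_l}x_{i,l'}^2=x_{i,l}^2$ for $l'\geq l$. On $\mathcal G_l$ we get
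\[
x_{j,l}\lesssim\kappa x_{j,l}+\La_j^{4k}\sum_{i<j}x_{i,l}+\mu_l^{-20k},\qquad x_{0,l}\lesssim\mu_l^{-20k}.
\]
For large $\La_0$, induction on $j$ gives $\sum_{i\leq j}x_{i,l}\leq\La_j^{10k}\mu_l^{-20k}\leq\mu_l^{-10k}$. Then $y_{j,l}\leq\mu_l^{-6k}$, and \eqref{beta} proves the claim.

\emph{Step 3: the limit.} By induction on $l$, almost surely on $\Omega_0$ the bound in \eqref{block} holds for all $j,l$ and all rational $\ep\leq\ep_1$. It extends to all $\ep\leq\ep_1$, because $B_{j,l}$ depends continuously on $\ep$ in $\cE$. The functions $H_j$ and $B_{j,l}$ are continuous in $z$. Hence $W_j$ is continuous and $\|W_j\|_X\leq r_j$.

Thus $v_j$ converges in $X$ to a continuous $v$ with $\|v\|_X\leq2\La_0$. By \eqref{size} and dominated convergence, $F_j(v_j)\to F_\infty(v)$ in $\cL'$. Since $|v|\leq4\La_0m$, we have $F_\infty(v)=\ep^{-1}F(\ep v)$. So $\ep v$ is the gradient of a global $C^1$ solution of \eqref{eq}, and \eqref{decay} holds. As $\|F_\infty(v)\|_{L^1L^2}\lesssim\kappa\|a\|_2$, the solution scatters and $u_+\neq0$. Uniqueness among $C^1$ solutions follows from the energy inequality in backward cones. Finally, $\La_0$ is arbitrarily large and $\ep_1$ is a fixed negative power of it. This gives the almost sure statement and the bound for $\mathbb P(\ep_0<\ep)$.
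\end{proof}

\section{Proof of Proposition \ref{fluct}}\label{fl}
Fix $j\geq1$, and write $\La=\La_j$ and $P=\La^{5n/\gamma}$. We shall use the following \emph{net argument}. Suppose that a family of random variables is indexed by a set of diameter at most $\La^{C_\alpha}$ in a fixed Euclidean space, with Lipschitz constant $\prec\La^{C_\alpha}$. If each member is $\prec A$, uniformly, and $A\geq\La^{-C_\alpha}$, then the supremum is $\prec\La^{1/2}A$. This follows by summing a high moment over a net of polynomial size.

Let $\tilde F=\chi(z/T_{j-1})F^{(j)}$ if $j\geq2$, and $\tilde F=0$ if $j=1$. Let $\tilde v=\cS a_j+\cI\tilde F(\tilde v)$ and $v=v_{j-1}$. Then
\[
W_j=W'+W'',\qquad W'=v_j-\tilde v,\qquad W''=\tilde v-v .
\]
For $j\geq2$, finite speed of propagation shows that $W'$ and its source vanish for $t+r\leq T_{j-1}$. Now $T_{j-1}^{-\delta}=\La^{-5n}$, and for $j=1$ we have $\kappa=\La^{-5n}$. Hence, by \eqref{size},
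\begin{equation}\label{late}
\|W'\|_E\lesssim\La^{-5n},\quad\text{and $a_j\mapsto W'\in E$ has Lipschitz constant $O(\La^{-5n})$.}
\end{equation}
To treat $W''$, put
\[
G=\tilde F-F_{j-1},\quad g=\partial_qF_{j-1}(v),\quad\tilde g=\partial_q\tilde F(\tilde v),\quad\|f\|_*=\|f\|_{L^1_tH_x^{-n}}.
\]
The functions $\tilde F$ and $F_{j-1}$ are supported in $|z|\leq2T_{j-1}\leq P$. Their derivatives in $(x,q)$ of order at most two are $O(P^C)$.

\begin{lemma}[Regularization by the noise]\label{reg}
For every $B$, if $\alpha$ is small in terms of $n,p,\gamma,B$, then $\|W''\|_E+\|g-\tilde g\|_*\prec P^{-B}$.
\end{lemma}
\begin{proof}
Put $f=\partial_qG(v)$. The energy estimate and the mean value theorem give
\[
\|W''\|_E\lesssim\|a_j-a_{j-1}\|_2+\|\cI G(v)\|_E,\qquad\|g-\tilde g\|_*\lesssim\|f\|_*+P^C\|W''\|_E .
\]
Also $\|a_j-a_{j-1}\|_2\prec N_{j-1}^{-\alpha/2}\leq\La^{-1/(4\alpha)}$. So it suffices to estimate $f$ and $\cI G(v)$, and we may assume $j\geq2$. Let $L\geq P^2$ be any fixed power of $P$, let $\mu=L^3$, and let $\alpha$ be small in terms of this power. By \eqref{Q}, the row operator $Q=(Q_{R,N})_{\mu<RN\leq N_{j-1}}$ satisfies the hypothesis of Lemma \ref{avg} with $M=\mu$.

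\emph{Step 1: $v$ is nearly Gaussian given $\mathcal F_\mu$.} The inclusion of $L^2(|x|\leq P)$ in $H^{-n}$ has Hilbert--Schmidt norm $O(P^{n/2})$. So \eqref{poin}, applied at each time, gives
\begin{equation}\label{weak}
\|(1-\E_\mu)g\|_*+\|(1-\E_\mu)f\|_*\prec P^C\mu^{-n/2}.
\end{equation}
Put
\[
g_*=\varphi_{2L}*\E_\mu g,\qquad Z(t)=\cR U_{g_*}(t,0)(1-\E_\mu)a_{j-1}.
\]
Given $\mathcal F_\mu$, the field $Z$ is centered and Gaussian. We have $\nabla_\mu(v-Z)(t)=\cR(U_g-U_{g_*})(t,0)Q$ and $\|\varphi_L*(g-g_*)\|_{L^1L^2}\lesssim L^n\|(1-\E_\mu)g\|_*$. Lemma \ref{avg}, \eqref{weak} and \eqref{poin} yield
\begin{equation}\label{gauss}
\|(v-\E_\mu v-Z)(t)\|_2\prec P^CL^{-1/2}.
\end{equation}

\emph{Step 2: the variance.} Let $N>\mu$ be dyadic and comparable to a sufficiently large power of $L$, depending only on $n$. We claim that, for $|z|\leq P$ and $\theta\in\R^{1+n}$,
\begin{equation}\label{var}
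(\E_\mu|\theta\cdot Z(z)|^2)^{1/2}\gtrsim(NP)^{-\alpha}|\Sigma\theta| .
\end{equation}
Let $|\theta|=1$ and $U=U_{g_*}(t,0)$. For small $\alpha$, all pairs $(R,N)$ with $R\leq8P$ occur in $Q$. So the variance is at least $\sum_{R\leq8P}\|Q_{R,N}^*U^*\cR^*(\theta\delta_x)\|_2^2$. Put
\[
\mathsf m(D)=N^s\psi_N(D)\<D\>^{-s},\qquad\phi_x=iN^{-n/2}\mathsf m(D)(\theta_0-\theta'\cdot\hat D)\delta_x .
\]
This is a packet, and it equals $N^{-n/2}\mathsf m(D)\cR^*(\theta\delta_x)$.

In the norm $\|(1+|D|/N)^{-n}\cdot\|_2$, the adjoint flow is bounded and $\delta_x$ has size $N^{n/2}$. From this space to $L^2$, the commutator $[\mathsf m(D),g_*(\tau)]$ has norm $O(L^C/N)$, and $N^s[\psi_N(D),\chi_R]\<D\>^{-s}$ has norm $O(R^{-s}/N)$. By Duhamel's formula,
\[
N^\alpha Q_{R,N}^*U^*\cR^*(\theta\delta_x)=\chi_RU^*\phi_x+O_{L^2}(R^{-s}L^C/N).
\]
By Lemma \ref{wkb}, $\|\chi_RU^*\phi_x\|_2\gtrsim\|\chi_Re^{it|D|}\phi_x\|_2-O(R^{-s}L^CN^{-c})$. Expand $\chi_R$ in a Fourier integral and use $|\xi+\eta|-|\xi|=\eta\cdot\xi/|\xi|+O(|\eta|^2/|\xi|)$. This gives
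\[
\|\chi_Re^{it|D|}\phi_x\|_2=\|\chi_R(x-t\hat D)\phi_x\|_2+O(R^{-s}P/N).
\]
The squares of the main terms sum to a quantity comparable to
\[
\int_{\mathbb S^{n-1}}\<x-t\omega\>^{-n-2\alpha}|\theta_0-\theta'\cdot\omega|^2\,d\omega\gtrsim P^{-2\alpha}I,
\]
where $I$ is the same integral with $\alpha=0$.

We show that $I\gtrsim|\Sigma\theta|^2$. Clearly $I\gtrsim\<z\>^{-n}$. This suffices unless $d=\<t-r\>\leq t/2$. In that case, on the cap $|\omega-x/r|\leq d/t$ we have $\<x-t\omega\>\lesssim d$ and $|\theta\cdot\ell|\lesssim|\theta_0-\theta'\cdot\omega|+d/t$. Therefore $w^2|\theta\cdot\ell|^2\lesssim I+w^2d^2/t^2\lesssim I$. Since $|\Sigma\theta|\gtrsim P^{-n/2}$, the choice of $N$ makes the errors negligible, and \eqref{var} follows.

\emph{Step 3: cancellation.} The Fourier transform of $G$ in $q$ is
\[
\hat G(z,\theta)=\chi(z/T_{j-1})\hat F_\infty(z,\theta)\big[\chi(\Sigma_\gamma\theta/\La)-\chi(\Sigma_\gamma\theta/\La^{1/2})\big].
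\]
Thus $\int\<\theta\>|\hat G|\,d\theta\lesssim P^C$. On the support of $\hat G$ we have $|\Sigma\theta|\gtrsim T_{j-1}^{-\gamma}\La^{1/2}\geq\La^{3/8}$. For small $\alpha$, \eqref{var} then gives $|\E_\mu e^{i\theta\cdot Z}|\leq e^{-\La^{1/2}}$ there. So both $\E_\mu G(\E_\mu v+Z)$ and $\E_\mu\partial_qG(\E_\mu v+Z)$ are $O(P^Ce^{-\La^{1/2}})$. With \eqref{gauss},
\begin{equation}\label{mean}
\|\E_\mu G(v)\|_{L^1L^2}+\|\E_\mu f\|_{L^1L^2}\prec P^CL^{-1/2}.
\end{equation}
By \eqref{weak} and \eqref{mean}, $\|f\|_*\prec P^CL^{-1/2}$. As $L$ was an arbitrary power of $P$, decreasing $\alpha$ also gives $\|f\|_*\prec L^{-n-1}$.

Write $V_g=\cR U_g(\cdot,0)Q$. Subtracting the equations for $V_{g+f}$ and $V_g$,
\[
\nabla_\mu\cI G(v)=\cI[f\cdot V_g]=(V_{g+f}-V_g)-\cI[(g+f)\cdot(V_{g+f}-V_g)].
\]
By Lemma \ref{avg}, its Hilbert--Schmidt norm at each time is $\prec P^CL^{-1/2}$. With \eqref{poin} and \eqref{mean}, we get $\|\cI G(v)(t)\|_2\prec P^CL^{-1/2}$. This norm is Lipschitz in $t$ and constant for $t\geq P$. The net argument and a large choice of $L$ finish the proof.
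\end{proof}

Lemmas \ref{avg} and \ref{reg} show that the two linearized flows are close on $\phi_x$ for most $x$. We need this for every $x$.

\begin{lemma}\label{point}
There is $B_0=B_0(n)$ such that, for small $\alpha$, for $0\leq t\leq2P$ and for every packet $\phi_x$ of frequency $M\in[P^{B_0},\La^{2\nu}]$,
\[
\|(U_g-U_{\tilde g})(t,0)^*\phi_x\|_2\prec P^{-1}.
\]
\end{lemma}
\begin{proof}
Write $Y_x^g(\tau)=U_g(t,\tau)^*\phi_x$. By stationary phase, the main term in Lemma \ref{wkb} is bounded in modulus by
\[
\mathsf e_x(\tau,y)=C_0M^{n/2}\<M(t-\tau)\>^{-\frac{n-1}2}\big\<M(|y-x|-t+\tau)\big\>^{-n}
\]
for a suitable constant $C_0$. Note that $\|\mathsf e_x(\tau)\|_2\lesssim1$. For any pair $\mathbf g=(g,\tilde g)$ of potentials, define
\begin{gather*}
\Psi^g(x)=\int_0^t\big\|(|Y_x^g(\tau)|-\mathsf e_x(\tau))_+\big\|_2\<\tau\>^{-1-\delta}d\tau,\\
\Xi[\mathbf g](x)=\|Y_x^g(0)-Y_x^{\tilde g}(0)\|_2+\Psi^g(x)+\Psi^{\tilde g}(x).
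\end{gather*}
Put $\Xi_{1/M}=\Xi$. For $\varrho>1/M$, let $\Xi_\varrho(x)$ be the mean of $\Xi$ over the ball $B(x,\varrho)$.

\emph{Step 1: dependence on the potentials.} For any potentials $g_1,g_2$,
\[
\sup_\tau\|Y_x^{g_1}-Y_x^{g_2}\|_2\lesssim\int_0^t\|(g_1-g_2)Y_x^{g_1}\|_2\,d\tau\lesssim\Psi^{g_1}(x)+\int_0^t\|(g_1-g_2)\mathsf e_x\|_2\,d\tau .
\]
The times with $t-\tau\leq1/P$ contribute $O(1/P)$. At the other times, $\mathsf e_x^2\lesssim P^{n-1}M\<M(|y-x|-t+\tau)\>^{-2}$. A sphere meets a ball of radius $\varrho$ in area $O(\varrho^{n-1})$. So the mean of $\mathsf e_x^2$ over $x$ in such a ball is $O(P^{n-1}/\varrho)$. Hence, for $\varrho\geq1/M$,
\begin{equation}\label{quasi}
\Xi_\varrho[\mathbf g_2](x)\lesssim\Xi_\varrho[\mathbf g_1](x)+P^{-1}+P^n\varrho^{-1/2}\|\mathbf g_1-\mathbf g_2\|_{L^1L^2}.
\end{equation}

\emph{Step 2: enlarging the ball.} Let $1/M\leq\varrho\leq1/P$, and put $\mu=\varrho^{-2/5}$ and $\varrho'=\varrho^{19/20}$. Our pair $\mathbf g\in L^1L^2$ is an $O(P^C)$-Lipschitz function of $\mathbf a=(a_{j-1},a_j)$. Regarding $\Xi_\varrho(x)$ as a function of $\mathbf a$, set
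\[
\Xi^*(\mathbf a)=\inf_{\mathbf a'}\big(\Xi_\varrho[\mathbf g(\mathbf a')](x)+P^C\varrho^{-1/2}\|\mathbf a-\mathbf a'\|\big).
\]
By \eqref{quasi}, $\Xi^*\leq\Xi_\varrho(x)\lesssim\Xi^*+P^{-1}$. Applying \eqref{conc} to $\Xi^*$ gives
\[
\|\Xi_\varrho(x)\|_{L^q(\mathbb P)}\lesssim_q\|\E_\mu\Xi_\varrho(x)\|_{L^q(\mathbb P)}+P^{-1}+P^C\varrho^{-1/2}\mu^{-n/2}.
\]
Let $h$ be the translation by $b$, where $|b|\leq\varrho'/2$, and let $\mathbf g^h=(\mathbf g\circ\Theta_h)(\cdot,\cdot+b)$. This pair arises from the data $\mathbf a^h$ and the translated nonlinearities. By the energy estimate and \eqref{D}, $\|\mathbf g^h-\mathbf g\|_{L^1L^2}\prec P^C\mu\varrho'$. Moreover,
\[
\E_\mu\Xi_\varrho[\mathbf g^h](x)=\E_\mu\Xi_\varrho[\mathbf g](x+b).
\]
Apply \eqref{quasi} with $\mathbf g_1=\mathbf g^h$ and $\mathbf g_2=\mathbf g$, take $\E_\mu$, and average over $b$. Since $n\geq3$, both $\varrho^{-1/2}\mu^{-n/2}$ and $\varrho^{-1/2}\mu\varrho'$ are at most $\varrho^{1/20}$. We conclude that, for some $C_1=C_1(n)$,
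\begin{equation}\label{chain}
\|\Xi_\varrho(x)\|_{L^q(\mathbb P)}\lesssim_q\|\Xi_{\varrho'}(x)\|_{L^q(\mathbb P)}+P^{-1}+P^{C_1}\varrho^{1/20}.
\end{equation}

\emph{Step 3: large balls.} Let $\varrho_*=P^{-20(C_1+1)}$. Starting from $1/M\geq\La^{-2\nu}$, we reach a radius $\varrho\geq\varrho_*$ after $O(1)$ applications of \eqref{chain}. It remains to estimate $\Xi_\varrho$ for such a radius.

Let $2P\leq L\leq M$ and $\bar g=\varphi_{2L}*g$. By Lemma \ref{wkb},
\[
\Psi^g(x)\lesssim\int_0^t\|Y_x^g-Y_x^{\bar g}\|_2\<\tau\>^{-1-\delta}d\tau+L^CM^{-c},
\]
and likewise for $\tilde g$. Write $\phi_x=Q\delta_x$ with $Q=M^{-n/2}\mathsf b(D/M)$. For any bounded operator $U$ we have $\int\|U\phi_x\|_2^2\,dx\leq\|UQ\|_{HS}^2$. As $\varphi_L*(g-\bar g)=0$, Lemma \ref{avg} and the Cauchy--Schwarz inequality give
\[
\Xi_\varrho(x)\lesssim\varrho_*^{-n/2}\big(P^CL^{-1/2}+L^n\|g-\tilde g\|_*\big)+L^CM^{-c}.
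\]
Choose first $L$ as a large power of $P$, then $B_0$, and then $B$ in Lemma \ref{reg}. The right side is $\prec P^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fluct}]
We first fix $z$ and $\ep$, and show that $\Sigma_\gamma(z)^{-1}$ applied to the functions in \eqref{f1} and \eqref{f2} is $\prec\La^{-5/2}$. For \eqref{f1}, this follows from \eqref{bern}, \eqref{late} and Lemma \ref{reg}.

For \eqref{f2}, apply \eqref{bern} to the difference of the values of $W'$, or of $W''$, at two pairs of data. Then \eqref{conc}, \eqref{late} and $M/\mu\leq\La^7$ give
\[
|\Sigma^{-1}(1-\E_\mu)\cA_MW'|\prec\La^{7n/2-5n}+\La^{-5/2},\qquad|\Sigma^{-1}(1-\E_\mu)\cA_MW''|\prec\La^{7n/2}.
\]
This settles $W'$. It also settles $W''$ for $|z|\geq P$, where $\<z\>^{-\gamma}\leq\La^{-5n}$.

Let $|z|\leq P$. Integrating first over the translations, $\cA_MW''(z)$ becomes an average of rotated values of $\rho_0(D/M)W''$ at times $t\leq2P$. Here $\rho_0$ is a fixed Schwartz function. Insert $\sum_N\psi_N^2(D)$. By Bernstein's inequality, the terms with $N<P^{B_0}$ sum to $\prec P^{-1}$ because of Lemma \ref{reg}. So do those with $N>\La M$, because $\rho_0$ decays rapidly.

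In the remaining $O(\log\La)$ terms, each component equals $N^{n/2}$ times the pairing of the complex amplitude $\cR^*W''(t)$ with a packet $\phi_x$ of frequency $N\leq\La^8\mu$. By \eqref{Q}, its derivative $\nabla_\mu$ has norm
\[
\lesssim(N/\mu)^{n/2}\big(\|(U_g-U_{\tilde g})(t,0)^*\phi_x\|_2+N_{j-1}^{-\alpha/2}\big).
\]
The last term accounts for the noise in $a_j-a_{j-1}$. By Lemma \ref{point}, this is $\prec\La^{4n}P^{-1}$. Now \eqref{poin} completes the pointwise bound.

We pass to the supremum. By \eqref{bern}, the supremum over $\ep$ and $|z|\geq\La^{C_\alpha}$ is $\prec\La^{-2}$, thanks to the factor $\<z\>^{-\gamma}$. For smaller $|z|$, the functions are Lipschitz in $(z,\ep^{p-1})$ with constant $\prec\La^{C_\alpha}$. In $x$ this is due to $\cA_M$, and in $t$ to the equation. In $\ep^{p-1}$ it follows from the energy estimate and the bound $|\partial_\ep(F(\ep q)/\ep)|\lesssim\ep^{p-2}|q|^p$. The net argument proves \eqref{f1} and \eqref{f2}.

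Finally, by \eqref{Q} and Lemma \ref{sob} with $M=RN$, the functional $\Sigma(z)^{-1}(\cS Q_{R,N}\,\cdot)(z)$ has norm $O((RN)^{-\alpha})$ on $L^2$. So the Gaussian vector $\Sigma^{-1}W_0(z)$ is $\prec1$. The same passage to the supremum, with $\La_0$ in place of $\La$, gives $\|W_0\|_X\prec\La_0^{1/2}$. Only finitely many smallness conditions have been imposed on $\alpha$, and they involve only $n,p,\gamma$.
\end{proof}

\section{Proofs of Corollary \ref{cor} and Proposition \ref{sharp}}
\subsection{Proof of Corollary \ref{cor}}
Let $a'=\eta^{-1}(|D|\phi_0+i\phi_1)$. Then $\<D\>^sa'=O(\<x\>^{-n-1})$, so $\<x\>^s\<D\>^sa'\in L^2$. By the Cameron--Martin theorem, $a+a'$ and $a$ have equivalent laws. Hence Theorem \ref{main} applies to $a+a'$. Letting $\eta\to0$ gives the density.\qed

\subsection{Proof of Proposition \ref{sharp}}
A finite energy free wave has a radiation field $\mathsf R\in L^2(\R\times\mathbb S^{n-1})$, which determines it \cite{Fr}:
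\[
\partial u_+=r^{-\frac{n-1}2}\mathsf R(r-t,\omega)(1,-\omega)+o_{L^2}(1),\qquad t\to\infty .
\]
Suppose that $u$ scatters to $u_+$. Let $\phi$ be a real free wave whose data have Fourier transforms in $C_c^\infty(\R^n\setminus0)$, and let $\mathsf R_\phi$ be its radiation field. Put $\vartheta=(n-1)(p-1)/2\leq1$, and note that $p\leq2$. By stationary phase, $\|\partial_t\phi\|_{2/(2-p)}\lesssim t^{-\vartheta}$. Replacing $\partial u$ by the displayed profile changes $F(\partial u)$ by $o(1)$ in $L^{2/p}$. Therefore
\[
\frac d{dt}\int\partial u\cdot\partial\phi\,dx=\int F(\partial u)\partial_t\phi\,dx=t^{-\vartheta}\Big((c_1+c_2)\int|\mathsf R|^p\mathsf R_\phi+o(1)\Big).
\]
The pairing on the left is bounded in $t$, so $\int|\mathsf R|^p\mathsf R_\phi=0$. Here $\mathsf R_\phi$ can be any real function whose Fourier transform in the first variable lies in $C_c^\infty((\R\setminus0)\times\mathbb S^{n-1})$. Since $|\mathsf R|^p\in L^{2/p}$, it follows that $\mathsf R=0$.\qed

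\section{Appendix: Proofs of Lemmas \ref{avg} and \ref{wkb}}\label{app}
We have $\cR^*q=i(q_0-\hat D\cdot q')$. Hence $Y(\tau)=U_g(t,\tau)^*Y(t)$ solves
\begin{equation}\label{adj}
(\partial_\tau+i|D|)Y=-\tfrac12g_0(Y-\bar Y)+\tfrac12\hat D\cdot\big(g'(Y-\bar Y)\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{avg}]
The main estimate is of velocity averaging type \cite{GLPS}. Let $\mathsf w(\eta)=M^{-n/2}(1+|\eta|/M)^{-s}$, so that $\|f(\tau)\mathsf w(D)\|_{HS}\lesssim\|f(\tau)\|_2$. Suppose that the space-time Fourier transform of $f$ vanishes on the ball of radius $L$. We claim that, for every bounded interval $I$ and all choices of signs,
\begin{equation}\label{hs}
\Big\|\int_Ie^{\pm i\tau|D|}f(\tau)e^{\pm i\tau|D|}\mathsf w(D)\,d\tau\Big\|_{HS}\lesssim L^{-1/2}\|f\|_2 .
\end{equation}
We may replace $1_I$ by a mollification $\chi_I$ with Fourier support in $[-L/4,L/4]$, since $\|1_I-\chi_I\|_2\lesssim L^{-1/2}$. The square of the left side is then a constant times
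\[
\iint\big|\widehat{\chi_If}\big(\pm(|\xi+\eta|\pm|\eta|),\xi\big)\big|^2\mathsf w(\eta)^2\,d\eta\,d\xi .
\]
Fix $\xi$ and $N\geq M$. Consider the image of Lebesgue measure on $\{|\eta|\leq N\}$ under $\eta\mapsto|\xi+\eta|\pm|\eta|$. For $n\geq3$, the cosine of the angle between $\xi$ and $\eta$ has bounded density. So the image has density $\lesssim N^n(N^{-1}+|\xi|^{-1})$, which is $O(N^n/L)$ if $|\xi|\geq L/4$.

If $|\xi|<L/4$, the integrand vanishes for the inner sign $-$. For the inner sign $+$, the ellipsoid $\{|\xi+\eta|+|\eta|\leq\sigma\}$ has volume $c\sigma(\sigma^2-|\xi|^2)^{(n-1)/2}$. The density is then $O(N^{n-1})$, and so again $O(N^n/L)$. Summation over $N=2^lM$, using $2s>n$, and Plancherel's theorem prove \eqref{hs}.

Let $g$ be a potential and $\bar g=\varphi_L*g$. Since $L\leq M$, multiplication by $\bar g(t)$ has norm $O(\<t\>^{-1-\delta})$ on the space with norm $\|\mathsf w(D)^{-1}\cdot\|_2$. So $U_{\bar g}$ is bounded on this space, and
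\[
U_{\bar g}(t,\tau)Q=e^{-it|D|}\mathsf w(D)\Big(Q_0+\int_\tau^tQ_1(\tau')\,d\tau'\Big),\qquad\|Q_0\|+\int\|Q_1\|\,d\tau'\lesssim1 .
\]
The operator $(U_g-U_{\bar g})Q$ solves the equation with potential $g$ and source $(g-\bar g)\cdot\cR U_{\bar g}Q$. Insert the last formula into the free Duhamel integral of this source, interchange the time integrals, and apply \eqref{hs} to $f=g-\bar g$. The Riesz transforms in $\cR$ commute with all multipliers, and complex conjugation only changes a sign. By Gronwall's inequality, $\|(U_g-U_{\bar g})Q\|_{HS}\lesssim L^{-1/2}\|g\|_2$. Duhamel's formula also gives $\|(U_{\bar g_1}-U_{\bar g_2})Q\|_{HS}\lesssim\|\bar g_1-\bar g_2\|_{L^1L^2}$. This proves the bound for $UQ$. The same argument applies to \eqref{adj}, backward in time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wkb}]
Let $Y_0=e^{i(t-\tau)|D|}\phi_x$ and $\omega=(x-y)/(t-\tau)$, and put
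\[
A(\tau,y)=\exp\Big(\tfrac12\chi(0,\omega/2)\int_\tau^t(g_0-\omega\cdot g')\big(\tau',x-(t-\tau')\omega\big)\,d\tau'\Big).
\]
Then $A\sim1$, and $(\partial_\tau+\omega\cdot\nabla)A=-\frac12(g_0-\omega\cdot g')A$ for $|\omega|\leq2$. Let $0<\eta<1$. For $t-\tau\leq\eta$, both $Y=U_g(t,\tau)^*\phi_x$ and $AY_0$ are within $O(\eta)$ of $Y_0$ in $L^2$.

For $t-\tau\geq\eta$, each derivative of $A$ costs at most $(L/\eta)^C$. Write $\approx$ for equality up to $O((L/\eta)^CM^{-1})$ in $L^2$. The identity
\[
(y-x+(t-\tau)\hat D)Y_0=e^{i(t-\tau)|D|}(y-x)\phi_x
\]
gives $\hat DY_0\approx\omega Y_0$. By nonstationary phase, $1_{|\omega|\geq2}|\omega|Y_0\approx0$. Since $Y_0$ has frequency comparable to $M$, the symbolic calculus gives $i[|D|,A]Y_0\approx\nabla A\cdot\hat DY_0$, and lets us commute $\hat D$ with $Ag'$. Hence
\[
(\partial_\tau+i|D|)(AY_0)\approx-\tfrac12A(g_0-g'\cdot\hat D)Y_0 .
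\]
The conjugate terms in \eqref{adj} are produced by the corrector
\[
Y_1=\tfrac12A(g_0-g'\cdot\hat D)(2i|D|)^{-1}\bar Y_0 .
\]
Indeed $Y_1\approx0$, while $\partial_\tau\bar Y_0=i|D|\bar Y_0$ gives $(\partial_\tau+i|D|)Y_1\approx\frac12A(g_0-g'\cdot\hat D)\bar Y_0$. So $AY_0+Y_1$ solves \eqref{adj} up to an error $\approx0$. The energy estimate gives $\|Y-AY_0\|_2\lesssim\eta+(L/\eta)^CM^{-1}$. It remains to take for $\eta$ a small negative power of $M$.
\end{proof}

\end{document}
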